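# Estimating the mean and standard deviation from five-number summaries without distributional assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies that report a median with quartiles or extremes usually enter a meta-analysis through a conversion formula that assumes normality or another parametric shape. We determine what these reports reveal when every study has its own, arbitrary, outcome distribution. The answer depends on how the sample sizes vary. If they run from $N$ to $M$, the five-number summaries identify the overall mean if and only if $M\ge 5(N-1)/4$. A weighted sum of the reported values is then exactly unbiased and converges at the parametric rate, although the number of studies needed is exponential in $N$. The pooled standard deviation is harder to estimate. For bounded outcomes and $k$ studies of each size, its minimax risk is of exact order $\delta^3$, where $\delta=\min\{1,N/\min(M,\ln k)\}$. The order is $\delta^4$ for the between-study variance, and $\delta^2$ for the mean when only quartiles are reported. For any given collection of studies, we also obtain weights whose maximum risk for the mean is within a factor $e$ of the best possible.

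*Key words:* Five-number summary, Identification, Meta-analysis, Minimax risk, Sample size, Standard deviation

## 1 Introduction

A meta-analysis of a continuous outcome is built from the sample mean and standard deviation (SD) of each study. Many studies give instead some or all of $\{a,q_1,m,q_3,b\}$, that is, the minimum, the three quartiles and the maximum, together with the sample size $n$. Hozo et al. [1] and Bland [2] proposed simple conversion formulas. Wan et al. [3], Luo et al. [4] and Shi et al. [5] then optimized the formulas for normal data.

Authors often report quantiles because their data are not normal, however. The bias of a conversion then persists however many studies are pooled. Shi et al. [5] closed their paper by pointing to non-normal data, and to the performance of converted values in a meta-analysis, as matters for further work. Later methods use larger parametric families, and recent evidence shows that the choice of family can change the answer substantially [6]. This raises a basic question: can the mean and SD be recovered with no assumption on the shape, and how accurately?

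We answer this question in the nonparametric random-effects model. Our starting point is that the sample size carries information beyond precision. Quartiles from samples of different sizes are different functionals of the distribution, and suitable contrasts between them recover the order statistics that nobody reported. Our lower bounds apply to every conversion method followed by every pooling rule.

Section 2 reviews earlier work. Section 3 describes the estimators and their properties, and Section 4 gives two numerical illustrations. Section 5 summarizes the findings and their limits. Formal statements and proofs are in Section 6.

## 2 Existing methods

As in [5], we consider the scenarios $\mathcal S_1=\{a,m,b;n\}$, $\mathcal S_2=\{q_1,m,q_3;n\}$ and $\mathcal S_3=\{a,q_1,m,q_3,b;n\}$.

### 2.1 Conversion under normality

Under $\mathcal S_3$, Bland [2] estimated the mean by $(a+2q_1+2m+2q_3+b)/8$. Luo et al. [4] let these weights depend on $n$. Shi et al. [5] combined the range and the interquartile range in the same spirit to estimate the SD. With exact weights, these are the best linear unbiased estimators for normal data, and Wu et al. [7] have recently computed their exact precision.

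### 2.2 Methods for skewed data

Available methods include approximate Bayesian computation [8], quantile matching and Box–Cox transformation [9], and scaled beta models [6]. Each fits a parametric shape to one study at a time. Other methods pool the medians directly [10, 11], which changes the target. We know of no earlier identification theorem or minimax rate for the pooled mean or SD under unrestricted shapes.

### 2.3 Related results outside meta-analysis

The recurrence between order statistics at adjacent sample sizes is classical [12], as is the fact that suitable infinite sequences of expected order statistics determine a distribution [13]. The closest use of these ideas is in auction theory, where variation in the number of bidders aids identification [14]. That literature also treats additive heterogeneity [15], and has found sample complexities that are exponential in the number of bidders [16].

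Our proofs use the idea of incomplete polynomials [17], moment matching [18], and Pólya's condition for two-point interpolation [19]. Lemma 4 is a version, with an explicit constant, of a duality principle developed in [20–22].

## 3 Main results

Let $F_1,\dots,F_K$ be independent draws from an unknown law $\Pi$ on the set of distributions. Study $i$ takes a random sample of size $n_i\ge9$ from $F_i$. The sample sizes are fixed, so they are unrelated to the $F_i$. We write $X_{r:n}$ for the $r$th smallest of $n$ observations. The five-number summary consists of the order statistics of ranks

$$r_j(n)=1+\lfloor j(n-1)/4\rfloor,\qquad j=0,\dots,4 .$$

For $n=4Q+1$, these are the ranks used in [5]. The overall mean, the pooled variance and the between-study variance are

$$\theta=E\,\mu(F),\qquad \sigma^2=E\operatorname{Var}(F),\qquad \tau^2=\operatorname{Var}\mu(F),$$

where $\mu(F)$ is the mean of $F$. A mean difference between two arms is a difference of two parameters of the form $\theta$.

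A set of sample sizes *identifies* a parameter if the laws of the summaries at those sizes determine it. The minimax risk for a parameter $\psi$ is

$$R(\psi)=\inf_{\hat\psi}\sup_\Pi\{E(\hat\psi-\psi)^2\}^{1/2},$$

where the supremum is over all $\Pi$ with outcomes in $[0,1]$. For rates we use the *balanced design*, which has $k\ge2$ studies of each size $N,\dots,M$, and we put

$$\delta=\min\left\{1,\ \frac{N}{\min(M,\ln k)}\right\}.$$

Our upper bounds remain valid with at least $k$ studies of each of these sizes, and our lower bounds with at most $k$. The letters $c$ and $C$ denote positive absolute constants, and $x\asymp y$ means $cy\le x\le Cy$.

### 3.1 Motivating example

For standard exponential data, the estimators of Luo et al. [4] and Shi et al. [5] converge to $0.794$ and $0.814$ as $n\to\infty$. Both true values are $1$. Averaging over studies does not remove such errors.

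Suppose now that some studies have $n=9$ and others have $n=10$. Their reported ranks are $1,3,5,7,9$ and $1,3,5,7,10$. For every distribution,

$$10\,EX_{r:9}=(10-r)EX_{r:10}+r\,EX_{r+1:10}.$$

The two groups therefore determine all ten values $EX_{r:10}$, whose average is $\theta$. Solving the equations gives

$$\hat\theta=\Big(\bar a+\frac{\bar q_1}3+\frac{\bar m}5+\frac{\bar q_3}7+\bar b\Big)_{n=9}-\Big(\frac{4\bar a}5+\frac{2\bar q_1}{15}-\frac{2\bar q_3}{35}+\frac{4\bar b}5\Big)_{n=10},\tag{1}$$

where bars denote averages within each group. This estimator is unbiased whatever the shapes and the heterogeneity may be.

### 3.2 Estimating the overall mean

Let $g_{r:n}(u)=n\binom{n-1}{r-1}u^{r-1}(1-u)^{n-r}$. Since $E(X_{r:n}\mid F)=\int_0^1F^{-1}g_{r:n}$, the estimator

$$\hat\theta=\sum_{n,j}\lambda_{nj}\,\bar X_{r_j(n):n}\quad\text{is unbiased whenever}\quad\sum_{n,j}\lambda_{nj}\,g_{r_j(n):n}\equiv1.\tag{2}$$

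Theorem 1 shows that such weights exist exactly when $\theta$ is identified, and it gives the range of sample sizes required. Theorem 2 shows that the risk then lies between $c\min(1,1.1^N/\sqrt k)$ and $C\,9^N/\sqrt k$. Under $\mathcal S_2$, no finite set of sizes identifies $\theta$, and the risk is of order $\delta^2$.

Thus the minimum and maximum, whose normal-theory weights vanish for large $n$, separate a parametric rate from a logarithmic one.

### 3.3 Estimating the pooled SD

For an integer $d\ge2$, let $T_d$ be the Chebyshev polynomial, and define

$$\varphi(w)=\frac{1-T_d(1-2w)}{2d^2w},\qquad p(w)=\sum_{i=0}^N\binom{2N}{i}\varphi(w)^i\{1-\varphi(w)\}^{2N-i}=\sum_\ell p_\ell w^\ell .\tag{3}$$

We propose a weighted sum of squared ranges,

$$\hat v=\sum_{n=N+2}^{2Nd}\frac{p_{n-2}}{n(n-1)}\,\overline{(b-a)^2}_{\,n},\qquad \hat\sigma=\sqrt{\max(\hat v,0)},\tag{4}$$

where the bar is the average over the studies of size $n$. The relative bias of $\hat v$ is at most $24/d^2$, even for unbounded outcomes. With $d$ of order $1/\delta$, the estimator $\hat\sigma$ has risk of order $\delta^3$. Theorem 3 shows that no estimator improves this order, even with all five numbers.

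The choice of target matters. By Theorem 5, neither the average SD nor the average standardized mean is identified, even when every sample size is available.

### 3.4 Optimal weights for a given collection of studies

Actual meta-analyses have irregular sample sizes and a mixture of scenarios. Let $Y$ be the vector of all reported values, and consider

$$V=\min_{\lambda_0,\lambda}\ \sup_{\Pi\in\mathcal B}\Big\{|\lambda_0+E\lambda^\top Y-\theta|+\operatorname{sd}(\lambda^\top Y)\Big\},\tag{5}$$

where $\mathcal B$ contains only the models with outcomes in $\{0,1\}$. This is a convex problem that depends only on the sample sizes and the reported ranks.

By Theorem 4, the resulting rule has risk at most $V$ for all outcomes in $[0,1]$, and every estimator has maximum risk at least $V/e$. Markov's inequality then gives the finite-sample confidence interval $\lambda_0+\lambda^\top Y\pm V/\sqrt\alpha$, with coverage at least $1-\alpha$.

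## 4 Numerical studies

Both illustrations are direct calculations. We first apply estimator (1) to standard exponential data.

| Size | $Ea$ | $Eq_1$ | $Em$ | $Eq_3$ | $Eb$ | Contribution to $E\hat\theta$ |
|---|---|---|---|---|---|---|
| 9 | 0.1111 | 0.3790 | 0.7456 | 1.3290 | 2.8290 | 3.4054 |
| 10 | 0.1000 | 0.3361 | 0.6456 | 1.0956 | 2.9290 | −2.4054 |

The contributions sum to one. With $k$ studies of each size, the variance is $2.79/k$, compared with $1/(19k)$ for the mean of the raw data. Exact unbiasedness is therefore expensive, and (5) is preferable when studies are few.

Next, consider 40 studies, each of size at least 201, from a common normal distribution. Alter its quantile function in any monotone way between levels $0.05$ and $0.15$. By (7) below, the law of all the summaries moves by at most $40(0.95^{201}+e^{-0.0338\times201})<0.05$ in total variation. The difficulty with large studies thus arises even near normality and without heterogeneity.

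## 5 Conclusion

The table collects the minimax risks in the balanced design.

| Scenario | Sizes that identify $\theta$ | $R(\theta)$ | $R(\sigma)$ |
|---|---|---|---|
| $\mathcal S_1$ | $M\ge3(N-1)/2$ | $\min(1,e^{\Theta(N)}/\sqrt k)$ when identified | $\asymp\delta^3$ |
| $\mathcal S_2$ | no finite set | $\asymp\delta^2$ | $\ge c\delta$ |
| $\mathcal S_3$ | $M\ge5(N-1)/4$ | $\min(1,e^{\Theta(N)}/\sqrt k)$ when identified | $\asymp\delta^3$ |

Shape assumptions can be removed for the mean when there are many small studies of different sizes. For large studies in realistic numbers, no method can make the worst-case error small. For the SD, the worst-case error decreases only logarithmically in the number of studies.

Two questions remain open: the exact base of the exponential for the mean, and a matching upper bound for the SD under $\mathcal S_2$. We have not optimized the constants, and we treat quartiles as order statistics rather than interpolated values. Finally, our estimators rely on the sample sizes being unrelated to the outcome distributions, and large weights will magnify any failure of this assumption.

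## 6 Theoretical results

We give four lemmas and then five theorems. Throughout, $U_{r:n}$ denotes a uniform order statistic, so that $X_{r:n}$ can be represented as $F^{-1}(U_{r:n})$. We write $B_u$ for the law with mass $u$ at $0$ and mass $1-u$ at $1$. For $u\le s$, the law $F_{u,s}$ has masses $u$, $s-u$ and $1-s$ at $0$, $1/2$ and $1$.

Let $\Gamma$ be the circle $|z-1/2|=3/2$. By the Bernstein–Walsh inequality, a polynomial of degree at most $D$ that is bounded by $1$ on $[0,1]$ is bounded by $(3+\sqrt{10})^D\le7^D$ on and inside $\Gamma$.

**Lemma 1.** *Let $r(N),\dots,r(M)$ be ranks with $r(n+1)-r(n)\in\{0,1\}$. Each of the families*

$$\{g_{r(n):n}:N\le n\le M\},\qquad\{g_{r:M}:r(N)\le r\le r(N)+M-N\}$$

*is a basis of the polynomials of degree less than $M$ that are divisible by $u^{r(N)-1}(1-u)^{N-r(N)}$. If $P=\sum_n\lambda_ng_{r(n):n}$, then $|\lambda_n|\le2\max_\Gamma|P|$.*

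**Proof.** Both families lie in this space and have $M-N+1$ members, which is its dimension. The first has distinct degrees and the second has distinct orders of vanishing at $0$. Hence both are bases.

Put $r(M+1)=r(M)$ and $\pi_n(z)=z^{r(n)-1}(1-z)^{n-r(n)}$. Each ratio $\pi_{n+1}/\pi_n$ is $z$ or $1-z$. Therefore $(2\pi i)^{-1}\oint_\Gamma\pi_\ell/\pi_{n+1}$ is $\pm1$ for $\ell=n$, and is zero otherwise. Since $|\pi_{n+1}|\ge1$ on $\Gamma$, the coefficient of $\pi_n$ in $P$ is at most $\frac32\max_\Gamma|P|$ in absolute value. Finally, $g_{r(n):n}$ is $\pi_n$ times a constant that is at least one. ∎

**Lemma 2.** *The polynomial $p$ in (3) has degree at most $2N(d-1)$ and is divisible by $w^N$. On $[0,1]$, it satisfies $0\le p\le1$ and*

$$\int_0^1(1-p)\,dw\le\frac6{d^2},\qquad\int_0^1w(1-p)\,dw\le\frac{24}{d^4}.$$

**Proof.** For $w=\sin^2t$, we have $\varphi=\sin^2(dt)/(d^2\sin^2t)$. Thus $\varphi$ is a polynomial of degree $d-1$ with $\varphi(0)=1$ and $0\le\varphi\le\min\{1,1/(d^2w)\}$. Every term of $p$ contains the factor $(1-\varphi)^N$, which is divisible by $w^N$. Moreover,

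$$0\le1-p=\Pr\{\operatorname{Bin}(2N,\varphi)>N\}\le\min\{1,(4\varphi)^N\}\le\min\{1,(4/(d^2w))^3\}.$$

Integrating this bound gives both inequalities. ∎

**Lemma 3.** *Let $2\le Q<L$ be integers, let $\omega>0$, and put $h=\omega\{Q/(16L)\}^2$. For each $\ell\in\{1,2\}$, there is a signed measure $\gamma_\ell$ on $[0,\omega]$ such that*

$$\int(1+w/h)^2\,d|\gamma_\ell|\le1,\qquad\int w^\ell\,d\gamma_\ell=\frac{h^\ell}{208},$$

*and $\int w^i\,d\gamma_\ell=0$ for every other $i\in\{0,1,2\}\cup\{Q+1,\dots,L\}$.*

**Proof.** By rescaling, take $\omega=1$. Let $P=P_0+P_1$, where $\deg P_0\le2$ and $P_1$ is a combination of $w^{Q+1},\dots,w^L$. Suppose that $|P(w)|\le(1+w/h)^2$ on $[0,1]$. We claim that the coefficient of $w^\ell$ is at most $208h^{-\ell}$ in absolute value.

Consider

$$H(\zeta)=P\Big(\frac{\zeta^2}{\zeta^2-1}\Big)\Big(\frac{1-\zeta}{1+\zeta}\Big)^L\Big(1+\frac\zeta{\sqrt h}\Big)^{-4}.$$

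This rational function has no pole in $\operatorname{Re}\zeta\ge0$ and vanishes at infinity. At $\zeta=iy$, the argument of $P$ is $y^2/(1+y^2)\le y^2$, so $|H|\le1$. By the maximum principle, $|H|\le1$ throughout the half-plane.

If $|z|=4h$, then $z=\zeta^2/(\zeta^2-1)$ for some $\zeta$ in this half-plane with $|\zeta|\le Q/(7L)<3\sqrt h$. Consequently,

$$|P(z)|\le4^4e^{3L|\zeta|}\le256\cdot2^Q.$$

Cauchy's estimates now give, on $[0,h]$,

$$|P_1|\le256\cdot2^Q\sum_{i>Q}4^{-i}\le22,$$

and hence $|P_0|\le26$ there. Interpolation at $0$, $h/2$ and $h$ bounds the coefficient of $w^\ell$ by $8\cdot26\,h^{-\ell}$. This proves the claim.

Thus $h^\ell/208$ times this coefficient is a functional of norm at most one for the norm $\sup|P|/(1+w/h)^2$. The Hahn–Banach and Riesz theorems represent it by the required measure. ∎

**Lemma 4.** *Let $Y_1,\dots,Y_K$ be independent and take finitely many values. Suppose that their probability mass functions and a parameter $\psi$ are continuous affine functions of $\Pi$, which ranges over a compact convex set. Put*

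$$V=\min_T\sup_\Pi\{|ET-\psi|+\operatorname{sd}(T)\},$$

*where $T$ ranges over the statistics $\sum_it_i(Y_i)$. Then the minimax root mean squared error lies between $V/e$ and $V$.*

**Proof.** The upper bound is immediate. The minimum is attained because the objective is continuous and coercive modulo the statistics that vanish almost surely under every $\Pi$.

Optimizing over an additive constant gives $V=\inf_T\sup_{\Pi_0,\Pi_1}\Phi$, where

$$2\Phi=\psi_1-\psi_0-(E_1T-E_0T)+\operatorname{sd}_0(T)+\operatorname{sd}_1(T).$$

The function $\Phi$ is convex in $T$. It is concave in $(\Pi_0,\Pi_1)$, since each $\operatorname{Var}t_i(Y_i)$ is concave in $\Pi$. The minimax theorem gives a pair for which $\inf_T\Phi=V$. The terms involving $T$ are positively homogeneous and $V$ is finite. Hence this pair satisfies $\psi_1-\psi_0=2V$ and

$$E_1T-E_0T\le\operatorname{sd}_0(T)+\operatorname{sd}_1(T)\quad\text{for all }T.\tag{6}$$

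Let $f_{0i}$ and $f_{1i}$ be the two mass functions of $Y_i$. Take $t_i=(f_{1i}-f_{0i})/(f_{1i}+f_{0i})$, with $0/0=0$. Put $x_i=E_1t_i=-E_0t_i\ge0$ and $S=\sum x_i$. The two variances of $t_i$ add to $2x_i-2x_i^2$, so (6) yields $\sum x_i^2\le S-S^2$. In particular, $x_i\le1/2$.

The Hellinger affinity $\rho$ of the two joint laws therefore satisfies

$$\rho\ge\prod_i\sum_y\frac{2f_{0i}f_{1i}}{f_{0i}+f_{1i}}=\prod_i(1-x_i)\ge e^{-S-\sum x_i^2}\ge e^{S^2-2S}\ge e^{-1}.$$

For any estimator, write $2V=(\psi_1-\hat\psi)+(\hat\psi-\psi_0)$ and sum against the geometric mean of the two joint mass functions. By the Cauchy–Schwarz inequality, the two root mean squared errors add to at least $2V\rho$. ∎

**Theorem 1.** *Consider a finite set of sample sizes, all at least 9, and models with $E|X|<\infty$.*

1. *The mean $\theta$ is identified if and only if the weights in (2) exist.*
2. *For the sizes $N,\dots,M$, this holds if and only if $M\ge5(N-1)/4$ under $\mathcal S_3$, and if and only if $M\ge3(N-1)/2$ under $\mathcal S_1$. The weights can then be taken to involve at most $N$ sizes and to satisfy $|\lambda_{nj}|\le8^N$.*
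3. *The minima and maxima alone identify $\theta$ if, for some $M$, the set contains at least half of the integers $1,\dots,M$.*
4. *Under $\mathcal S_2$, the mean is not identified.*

*If the weights exist, $EX^2<\infty$, and there are $k$ studies of each size, then $\sqrt k(\hat\theta-\theta)$ has a centered normal limit as $k\to\infty$. The same weights applied to the squared values give an unbiased estimator of $EX^2=\theta^2+\sigma^2+\tau^2$.*

**Proof.** (1) Sufficiency follows from (2). For necessity, put $G_{r:n}(u)=\Pr(U_{r:n}\le u)$, whose derivative is $g_{r:n}$. If the weights do not exist, the function $u$ is not in the span of $1$ and the reported $G_{r:n}$. Some signed measure on $[0,1]$ then annihilates this span but not $u$.

Use its normalized positive and negative parts as mixing laws for $B_u$. Under $B_u$, the law of a summary is an affine function of the reported $G_{r:n}(u)$. The two models therefore have the same summary laws and different means.

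(2) By Lemma 1, the reported $g_{r:n}$ span the same space as the $g_{r:M}$ whose ranks lie in the blocks $[r_j(N),r_j(N)+M-N]$, for the reported $j$. The polynomials $g_{1:M},\dots,g_{M:M}$ are linearly independent, and their average is $1$. Thus the weights exist exactly when the blocks cover $\{1,\dots,M\}$.

Equivalently, $M-N+1$ must be at least the largest gap between reported ranks at size $N$. This gap is $\lceil(N-1)/4\rceil$ under $\mathcal S_3$ and $\lceil(N-1)/2\rceil$ under $\mathcal S_1$, which gives the stated conditions.

For the bound, use the least admissible $M$, which is at most $3N/2$. Partition the ranks into sets $I_j$ contained in the blocks. On $\Gamma$,

$$\Big|M^{-1}\sum_{r\in I_j}g_{r:M}(z)\Big|\le(|z|+|1-z|)^{M-1}\le4^{M-1}.$$

Lemma 1 now gives $|\lambda_{nj}|\le2\cdot4^{M-1}\le8^N$.

(3) Let $\kappa(t)$ count the available sizes not exceeding $t$, and take the least $M\ge1$ with $2\kappa(M)\ge M$. Then $2\kappa(M)=M$, and $2\kappa(t)\le t$ for $t\le M$. It suffices to show that the $M$ polynomials $u^{n-1}$ and $(1-u)^{n-1}$, for available $n\le M$, are independent.

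Otherwise, some nonzero $P$ of degree $t-1<M$ lies in the span of each of the two families. It has at most $2\kappa(t)\le t$ nonzero Taylor coefficients at $0$ and $1$ together.

Let $z_i$ count the distinct zeros of $P^{(i)}$ in $[0,1]$, and let $\epsilon_i$ count those at the endpoints. We have $z_0\ge\epsilon_0$ and $z_{t-1}=0$, and Rolle's theorem gives $z_i\ge z_{i-1}-1+\epsilon_i$. Hence $\sum_{i<t}\epsilon_i\le t-1$. At least $t+1$ of the $2t$ Taylor coefficients are therefore nonzero, a contradiction.

(4) Under $\mathcal S_2$, every reported $g_{r:n}$ vanishes at $0$, so (2) is impossible.

The last assertions follow from the central limit theorem within each size, and from $E(X_{r:n}^2\mid F)=\int(F^{-1})^2g_{r:n}$. ∎

**Theorem 2.** *In the balanced design, the following hold.*

1. *Under $\mathcal S_1$ and $\mathcal S_3$, $R(\theta)\ge c\min(1,1.1^N/\sqrt k)$. If $\theta$ is identified, then $R(\theta)\le C\,9^N/\sqrt k$.*
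2. *Under $\mathcal S_2$, $R(\theta)\asymp\delta^2$.*
3. *Under $\mathcal S_3$, if $N,K\to\infty$ and $\ln k=o(N)$, then $R(\theta)\to1/8$. The average of Bland's estimates attains this limit.*

**Proof.** We use Le Cam's inequality: if two models give data laws at total variation distance $\Delta$, then $R(\psi)\ge|\psi_1-\psi_0|(1-\Delta)/2$. Lower bounds for $\mathcal S_3$ also apply to $\mathcal S_1$. Note that consecutive reported ranks differ by at least $\lfloor(n-1)/4\rfloor\ge n/6$.

(1) The weights of Theorem 1 give $\operatorname{sd}(\hat\theta)\le\frac52\sqrt N\,8^N/\sqrt k$, which proves the upper bound.

For $0<u_0<u_1<1/4$, the inequality $r_1(n)\ge n/4$ and Chernoff's bound give

$$\Pr\{\text{some reported }U_{r:n}\in(u_0,u_1]\}\le(1-u_0)^n+\Big[(4u_1)^{1/4}\{4(1-u_1)/3\}^{3/4}\Big]^n.\tag{7}$$

This bounds the total variation distance between the summary laws of any two distributions whose quantile functions agree outside $(u_0,u_1]$. Take $u_0=1/11$ and $u_1=27/283$. The square bracket equals $256/283$, so the bound is at most $2\cdot1.1^{-n}$.

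Let $\Pi_*$ draw $B_u$, where $u$ is $0$, $1$ or uniform, each with probability $1/3$. Under uniform $u$, the number of zeros is uniform on $\{0,\dots,n\}$. Hence each of the six possible summaries has probability at least $1/20$ under $\Pi_*$.

For $i=0,1$, let $\Pi_i$ draw $B_{u_i}$ with probability $t=\min(1,1.1^N/\sqrt k)/100$, and follow $\Pi_*$ otherwise. The $\chi^2$ divergence for a study of size $n$ is at most $40(4t\cdot1.1^{-n})^2$. Summing over studies bounds the Kullback–Leibler divergence by $0.37$, so $\Delta<1/2$ by Pinsker's inequality. The means differ by $t(u_1-u_0)$, which proves the lower bound.

(2) *Upper bound.* For $\delta>1/64$, a constant estimator suffices. Otherwise, put

$$d=\lfloor1/(32\delta)\rfloor,\qquad D=4Nd\le\min(M,\ln k)/8.\tag{8}$$

The polynomial $P(u)=p(u)p(1-u)$ has degree less than $D$ and is divisible by $u^N(1-u)^N$. By Lemma 1, $P=\sum_{n=N}^D\lambda_ng_{r_2(n):n}$ with $|\lambda_n|\le2\cdot7^D$.

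The corresponding weighted sum of average medians has absolute bias at most $\int(1-P)\le12/d^2$. Its standard deviation is at most

$$\sqrt D\,7^D/\sqrt k\le e^{-D}.\tag{9}$$

Both are $O(\delta^2)$.

*Lower bound.* We apply Lemma 3 with

$$Q=\lfloor(N-1)/4\rfloor,\qquad L=\min\{M,\max(N,\lceil\ln k\rceil)\},\qquad\omega=2^{-48}.\tag{10}$$

Since $Q\ge N/6$ and $N/L\ge\delta/2$, we have $h\ge c\delta^2$. It suffices to construct two models with the following property:

> $(*)$ Their summary laws agree for $N\le n\le L$, and differ by at most $4^{-n}$ in total variation for $n>L$.

Indeed, either $L=M$ or $L\ge\ln k$, so $(*)$ gives $\Delta\le1/3$.

Let $\Pi_\pm$ draw $B_u$, where the law of $u$ is the positive or negative part of $\gamma_1$, with the remaining mass placed at $0$. Each quartile has rank $r>\max(Q,n/6)$. The polynomial $G_{r:n}$ contains only the powers $u^r,\dots,u^n$, so $\gamma_1$ annihilates it when $n\le L$. For every $n$, we have $G_{r:n}\le2^n\omega^{n/6}=2^{-7n}$ on $[0,\omega]$. Thus $(*)$ holds, while the means differ by $h/208$.

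(3) Take $u_0=\epsilon$ and $u_1=1/4-\epsilon$. By (7), the data laws under $B_{u_0}$ and $B_{u_1}$ have $\Delta\to0$. Hence $\liminf R(\theta)\ge1/8-\epsilon$ for every small $\epsilon>0$.

For binary data with exactly $j+1$ reported zeros, where $0\le j\le3$, the proportion of zeros lies in $[j/4-1/n,(j+1)/4]$. Bland's estimate of this proportion is $(2j+1)/8$, and it is exact for constant data. It is therefore always within $1/8+1/n$ of the sample value. The identity $X=\int_0^1\mathbf 1\{X>x\}\,dx$ extends this bound to all data in $[0,1]$. The average of Bland's estimates thus has risk at most $1/8+1/N+1/(2\sqrt K)$. ∎

**Theorem 3.** *In the balanced design, under $\mathcal S_1$ and under $\mathcal S_3$,*

$$R(\sigma)\asymp\delta^3,\qquad R(\sigma^2)\asymp R(\tau^2)\asymp\delta^4,$$

*and no finite set of sizes identifies these parameters. Under $\mathcal S_2$, $R(\sigma)\ge c\delta$. If $2Nd\le M$, estimator (4) satisfies $0\le\sigma^2-E\hat v\le24\sigma^2/d^2$ whenever $EX^2<\infty$.*

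**Proof.** *Upper bounds.* Put $J_F(w)=\int_0^{1-w}\{F^{-1}(u+w)-F^{-1}(u)\}^2du$. The pair $(U_{1:n},U_{n:n})$ has density $n(n-1)(s-u)^{n-2}$ on $u<s$. Hence

$$\operatorname{Var}(F)=\int_0^1J_F(w)\,dw,\qquad\frac{E\{(b-a)^2\mid F\}}{n(n-1)}=\int_0^1J_F(w)w^{n-2}dw.$$

It follows that $\sigma^2-E\hat v=E\int J_F(1-p)\ge0$. We always have $J_F\le4\operatorname{Var}(F)$, so Lemma 2 gives the relative bias bound. For outcomes in $[0,1]$, we also have

$$J_F(w)\le\int_0^{1-w}\{F^{-1}(u+w)-F^{-1}(u)\}\,du\le w.$$

Therefore

$$0\le\sigma^2-E\hat v\le24\min(\sigma^2/d^2,\,1/d^4).$$

We may assume $\delta\le1/64$ and choose $d$ and $D$ by (8). The unit circle lies on or inside $\Gamma$, so $|p_\ell|\le7^D$. As in (9), $\operatorname{sd}(\hat v)\le e^{-D}$. This proves $R(\sigma^2)\le C\delta^4$.

Next, $E\hat v\ge0$ because $p\ge0$. For $\sigma>0$,

$$0\le\sigma-\sqrt{E\hat v}\le24\min\{\sigma/d^2,\,1/(\sigma d^4)\}\le24/d^3,$$

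and the difference is zero when $\sigma=0$. Also $E(\hat\sigma-\sqrt{E\hat v})^2\le E|\hat v-E\hat v|\le e^{-D}$. Thus $R(\sigma)\le C\delta^3$.

Since $M\ge64N$ and $\ln k\ge N/\delta$, Theorem 1 gives estimators of $\theta$ and $EX^2$ with risk at most $C9^N/\sqrt k\le C\delta^4$. Truncating the first to $[0,1]$ and using $\tau^2=EX^2-\theta^2-\sigma^2$ gives $R(\tau^2)\le C\delta^4$.

*Lower bounds.* Use the parameters (10), and write $\gamma=\gamma_2$. On $[0,\omega]$, define

$$\Omega(w)=\int(t-w)_+\,\gamma(dt).$$

Lemma 3 gives $\Omega(0)=\Omega(\omega)=0$ and

$$\int|\Omega'|\le h,\qquad\int w|\Omega'|\le h^2/2,\qquad\int|\Omega|\le h^2/2.$$

Since $\int w^i\Omega=\int t^{i+2}d\gamma/\{(i+1)(i+2)\}$, it also gives

$$\int\Omega=\frac{h^2}{416},\qquad\int w^i\,\Omega(w)\,dw=0\quad(Q-1\le i\le L-2).\tag{11}$$

Define a signed measure $\nu$ on $\{0\le u\le s\le1\}$ by

$$\int f\,d\nu=-\frac1h\int_0^\omega\{f(h,h+w)-f(0,w)\}\Omega'(w)\,dw-\frac1h\int_0^h\!\!\int f(u,u+t)\,\gamma(dt)\,du .$$

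The preceding bounds show that $|\nu|$ has mass at most $3$ and that $\int s\,d|\nu|\le3h$. For a polynomial $f$, we claim that

$$\int f\,d\nu=\frac1h\int_0^h\!\!\int_0^\omega\frac{\partial^2f}{\partial u\,\partial s}(u,u+w)\,\Omega(w)\,dw\,du.\tag{12}$$

To see this, put $\tilde f(u,w)=f(u,u+w)$, so that $f_{us}=\tilde f_{uw}-\tilde f_{ww}$. Integrating $\tilde f_{uw}$ in $u$, and then by parts in $w$, gives the first term in the definition of $\nu$. Taylor's formula gives $\int\tilde f_{ww}\Omega\,dw=\int\tilde f(u,t)\gamma(dt)$, because $\gamma$ annihilates $1$ and $t$. This gives the second term.

By (12), $\nu$ annihilates every polynomial in $u$ alone or in $s$ alone. In particular, its positive and negative parts $\nu^\pm$ have equal mass, which is at most $3/2$. Let $\Pi_\pm$ draw $F_{u,s}$, where $(u,s)$ has law $\nu^\pm/2$, with the remaining mass placed at $(0,0)$.

We now verify $(*)$. Under $F_{u,s}$, the summary is determined by the numbers $A$ and $A'$ of reported uniform order statistics that are at most $u$ and at most $s$. There are 21 possible pairs. The probability of each is a signed sum of at most four terms $\Pr(A\ge i,A'\ge j)$.

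Each such term is either a polynomial in one variable, which $\nu$ annihilates, or equals $\Pr(U_{r:n}\le u,U_{r':n}\le s)$ for reported ranks $r<r'$. In the latter case, its mixed derivative at $s=u+w$ is

$$\frac{n!}{(r-1)!\,(r'-r-1)!\,(n-r')!}\,u^{r-1}w^{r'-r-1}(1-u-w)^{n-r'}.\tag{13}$$

For fixed $u$, this contains only powers of $w$ between $Q-1$ and $n-2$. When $n\le L$, its integral in (12) vanishes by (11).

For every $n\ge9$, we have $r'-r-1\ge n/12$. Expression (13) is $n(n-1)$ times a trinomial probability, so for $w\le\omega$ it is at most $n^22^n\omega^{n/12}=n^28^{-n}$. The total variation distance for one study is therefore at most $21n^28^{-n}\int|\Omega|\le4^{-n}$. This proves $(*)$.

It remains to compare the parameters. We have

$$\operatorname{Var}(F_{u,s})=\tfrac14\{u(1-u)+s(1-s)+2u(1-s)\}\le s,\tag{14}$$

and the mixed derivative of this variance is $-1/2$. By (11) and (12),

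$$|\sigma_+^2-\sigma_-^2|=h^2/1664,\qquad\sigma_\pm^2\le3h/2.$$

Hence $|\sigma_+-\sigma_-|\ge ch^{3/2}$. The first two moments of $F_{u,s}$ are affine in $(u,s)$, so the two models share $\theta$ and $EX^2$. Their values of $\tau^2$ therefore also differ by $h^2/1664$.

Since $h\ge c\delta^2$, Le Cam's inequality gives all three lower bounds. Taking $L=M$ makes the summary laws identical at all sizes $N,\dots,M$, which proves non-identification.

Finally, consider the two models used for $\mathcal S_2$ in Theorem 2. Because $\gamma_1$ annihilates $u^2$, they satisfy $|\sigma_+^2-\sigma_-^2|=h/208$ and $\sigma_\pm^2\le h$. This gives $R(\sigma)\ge c\sqrt h\ge c\delta$. ∎

**Theorem 4.** *Let the studies have arbitrary sample sizes and report arbitrary fixed sets of order statistics. Then $V/e\le R(\theta)\le V$, and the affine rule solving (5) has maximum risk at most $V$. There is also a quadratic polynomial in the reported values whose maximum risk for $\sigma^2$ is at most $3e\,R(\sigma^2)$.*

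**Proof.** Apply Lemma 4 to the mixtures of $B_u$. The possible reports of one study are the nondecreasing binary vectors, which are affinely independent. Every function of a report is therefore affine in it, and the value in Lemma 4 equals (5). This proves $R(\theta)\ge V/e$.

For a general $\Pi$ with outcomes in $[0,1]$, let $Y_x$ replace each reported value $y$ by $\mathbf 1\{y>x\}$. These are the reports of a binary model, whose overall mean we call $\theta_x$. Since $Y=\int_0^1Y_x\,dx$ and $\theta=\int_0^1\theta_x\,dx$, Minkowski's inequality bounds the risk of the affine rule by $V$.

For the variance, consider the mixtures of $F_{u,s}$ and the parameter $\psi=E\{u(1-s)\}$. By (14),

$$2u(1-s)=4\operatorname{Var}(F_{u,s})-\operatorname{Var}(B_u)-\operatorname{Var}(B_s).$$

Reports from $B_u$ and $B_s$ are obtained by thresholding. Thus $\psi$ has minimax risk at most $3R(\sigma^2)$. Lemma 4 gives an estimator $\sum_it_i(A_i,A_i')$ of $\psi$ with risk at most $3eR(\sigma^2)$.

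For general data, let $A_i(x)$ count the reported values of study $i$ that are at most $x$, and use

$$2\iint_{0\le x<y\le1}\sum_it_i\{A_i(x),A_i(y)\}\,dx\,dy .$$

For fixed $x<y$, the counts follow the three-point model with $(u,s)=(F(x),F(y))$. Since $\operatorname{Var}(F)=2\iint_{x<y}F(x)\{1-F(y)\}\,dx\,dy$, Minkowski's inequality gives the same risk bound. Each $A_i$ is constant between consecutive reported values, so the estimator is quadratic in these values. ∎

**Theorem 5.** *Even under $\mathcal S_3$ with all sample sizes available, neither $E\sqrt{\operatorname{Var}(F)}$ nor $E\{\mu(F)/\sqrt{\operatorname{Var}(F)}\}$ is identified.*

**Proof.** Let $F$ be supported on $\{0,\dots,6\}$, and put $v_i=\Pr(X\ge i)$, where $1>v_1>\dots>v_6>0$. Its mean is $\mu=\sum v_i$. Its variance is $W=\sum(2i-1)v_i-\mu^2$, an irreducible quadratic polynomial.

Both targets are expectations of $\mu^\epsilon W^\alpha$, with $(\epsilon,\alpha)$ equal to $(0,1/2)$ or $(1,-1/2)$. For some polynomial $P$,

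$$\partial_1\cdots\partial_6(\mu^\epsilon W^\alpha)=W^{\alpha-6}\Big\{\alpha(\alpha-1)\cdots(\alpha-5)\,\mu^\epsilon\prod_{i=1}^6(2i-1-2\mu)+WP\Big\}.$$

The expression in braces is a nonzero polynomial, because $W$ divides no product of linear factors. The derivative therefore has constant nonzero sign on some small cube in the parameter region.

Let $\Pi_+$ and $\Pi_-$ be uniform on the even and the odd vertices of this cube. Their targets differ, up to sign, by $1/32$ times the integral of the derivative over the cube. However, any five of the $v_i$ have the same joint law under both models. Each value of the joint survival function of a five-number summary depends on at most five of the $v_i$. The summary laws thus agree for every $n$. ∎

## Highlights

- **What is already known:** Conversion formulas are optimal among linear rules for normal data, and parametric alternatives exist for skewed data.
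- **What is new:** Variation in sample size identifies the overall mean with no assumption on shape. We give the exact range of sizes required, and the minimax rates for the pooled SD and the between-study variance.
- **Potential impact:** For a bounded outcome, program (5) gives nearly minimax weights and a valid error bound for any collection of studies. Its value also shows when a shape assumption is unavoidable.
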